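# Exotic Vortex Ground States of Every Rotational Order in Fermi Gases with Spin-Orbital-Angular-Momentum Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Fermi superfluid with spin-orbital-angular-momentum coupling (SOAMC) has mean-field ground states that break rotational symmetry to exactly $\mathcal C_M$, for every $M\ge1$ and every beam index $\ell\ge1$. The two pairing angular momenta can be prescribed almost freely, and no ansatz is imposed on the order parameter. For a large, weakly coupled ring we also determine the ground state with arbitrarily many Cooper pairs. It has two components of opposite angular momenta, whose amplitudes and phase boundaries we obtain in closed form.

*Introduction.* – Raman beams carrying orbital angular momentum couple the spin of an atom to its rotation, as demonstrated in Bose condensates [1]. For fermions, Bogoliubov–de Gennes (BdG) calculations show that this coupling and a two-photon detuning produce vortices without stirring [2,3]. Later work found topological vortices within a rotationally symmetric ansatz [4], as well as molecules with nonzero angular momentum [5].

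Wang, Ji, Sun and Li [2] also predicted *exotic* vortices, in which two pairing channels coexist and only a discrete rotational symmetry survives. They found $\mathcal C_3$ and $\mathcal C_5$ states numerically, for $\ell=4$ and 50 atoms. Related states appear in polarized gases and superconductors on rings [6], and in Rashba superconductors, whose two helicity bands favor opposite pair momenta [7]. To our knowledge, no proof or analytic solution exists for the exotic SOAMC vortices. It has been open which orders occur, and whether these states are global energy minima.

In this Letter we answer both questions within the mean-field theory of Ref. [2]. Theorem 1 realizes every order in the two-dimensional trap. Theorem 2 solves a regime with many pairs. The proofs are in the Supplemental Material.

*The model.* – With $\hbar$ and the mass set to one, the single-particle Hamiltonian is

$$
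H_0=-\frac1{2r}\partial_r r\partial_r+\frac{(L_z+\ell\sigma_z)^2}{2r^2}+\frac{\omega_r^2r^2}{2}+\frac\delta2\sigma_z+I(r)(\chi+\Omega\sigma_x).\tag{1}
$$

The intensity $I(r)=(2r^2/w^2)^\ell e^{-2r^2/w^2}$ peaks at $R=w\sqrt{\ell/2}$. Let $\varphi_a$ be the eigenstates, with angular momenta $m_a$ and energies $\xi_a$ measured from $\mu$. The contact interaction has strength $g=-G<0$. As in Ref. [2] we use a finite cutoff, keeping the levels with $\xi_a\le E_c$.

A mean-field state is a matrix

$$
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\gamma^T\end{pmatrix},\qquad 0\le\Gamma\le1,\qquad \alpha^T=-\alpha .
$$

Its energy is [8]

$$
\mathcal E(\Gamma)=\sum_a\xi_a\gamma_{aa}-G\|p\|_2^2,\qquad p=\frac12\sum_{a,b}P_{ab}\,\alpha_{ab},\tag{2}
$$

where $P_{ab}=\varphi_{a\uparrow}\varphi_{b\downarrow}-\varphi_{a\downarrow}\varphi_{b\uparrow}$. The order parameter is $\Delta=-Gp$.

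A *ground state* is a global minimizer of Eq. (2). It also minimizes the energy at its own mean atom number. We call a state *$\mathcal C_M$-invariant* if it is unchanged by a rotation through $2\pi/M$ combined with a global phase.

*Exotic vortices of every order.* – Let $\nu$ be the radial frequency of the light-shift well, and put $\rho=\sqrt\nu\,(r-R)$.

**Theorem 1.** *Fix $\ell\ge1$, $w$, $\omega_r$ and a tolerance $\epsilon>0$. Let $Q_1,Q_2$ be integers with $0<|Q_1|<|Q_2|$ and $|Q_j|\ne2\ell$, and set $M=|Q_1-Q_2|$. There are a cutoff and a nonempty open set of $(\chi,\Omega,\delta,\mu,g)$ on which every ground state has the following properties.*

*(i) It is exactly $\mathcal C_M$-invariant, and $|\Delta|$ has no larger rotational symmetry.*

*(ii) After a rotation and a phase change, there is $\Delta_0>0$ such that*

$$
\Big|\frac{\Delta}{\Delta_0}-e^{-\rho^2}\big(e^{iQ_1\phi}+2\rho^2e^{iQ_2\phi}\big)\Big|<\epsilon\qquad(|\rho|\le2).\tag{3}
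$$

The choice $Q_1=2\ell+1$, $Q_2=Q_1+M$ gives every order for every $\ell$. For $\ell=4$, the choices $(1,4)$ and $(1,6)$ give the orders $3$ and $5$ seen in Ref. [2].

The mechanism is a crossing of four levels at the Fermi energy, two from each of the lowest two radial bands. A weak attraction pairs the levels within each band, and the two pairs interfere.

The winding number of these states depends on the radius. It is $Q_1$ at $\rho=0$ and $Q_2$ at $\rho=\pm1$. The limiting profile in Eq. (3) has two necklaces at $\rho=\pm1/\sqrt2$, one of $M$ vortices and one of $M$ antivortices.

*Ground-state phase diagram of a large ring.* – Only two pair states are partly filled in Theorem 1. To reach many pairs we use the ring model of Ref. [2],

$$
h(k)=\frac{k^2}2-\mu+\Big(\kappa k+\frac\delta2\Big)\sigma_z+\tilde\Omega\sigma_x,\qquad k=\frac mR,\quad\kappa=\frac\ell R .\tag{4}
$$

Here $G$ is the one-dimensional coupling and $E_c>0$ is fixed. The pair functions are $P_{ab}=S_{ab}e^{i(m_a+m_b)\phi}/L$, where $L=2\pi R$ and $S_{ab}$ is the determinant of the two real unit spinors.

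Suppose that $\det h(k)$ has four distinct real roots. Group them into two pairs $k_j^\pm$, $j=1,2$, with velocities $\pm v_j^\pm$ and $v_j^\pm>0$. The quartic $\det h$ has no cubic term, so

$$
q_1\equiv k_1^++k_1^-=q,\qquad q_2\equiv k_2^++k_2^-=-q .\tag{5}
$$

Let $S_j$ be the spinor determinant of pair $j$, and define

$$
v_j=v_j^++v_j^-,\qquad\lambda_j=\frac{S_j^2}{\pi v_j}.
$$

Define $\lambda_3,\lambda_4$ in the same way for the other two counter-propagating pairs. Let $\mathcal K$ be a compact set of $(\kappa,\delta,\tilde\Omega,\mu)$ on which there are four distinct real roots and

$$
q\ne0,\qquad\min(\lambda_1,\lambda_2)>\lambda_3+\lambda_4 .\tag{6}
$$

The normal-state pair susceptibility defines a wave number $A_j$ through

$$
\int_{|k-k_j^\pm|>\epsilon}\frac{dk}{4\pi}\sum\frac{S^2}{|\xi(k)|+|\xi'(q_j-k)|}=\lambda_j\ln\frac{A_j}{\epsilon}+O(\epsilon).\tag{7}
$$

The sum runs over ordered pairs of branches for which both levels are below the cutoff and on the same side of the Fermi energy. Set

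$$
\Delta_j=\frac{v_jA_j}{|S_j|}\,e^{-1/(G\lambda_j)},\qquad s_j=2RA_j\,e^{-1/(G\lambda_j)} .\tag{8}
$$

Channel $j$ then holds about $\pi s_j/4$ Cooper pairs.

**Theorem 2.** *There are $\eta>0$ and $R_0$, depending only on $\mathcal K$ and $E_c$, with the following property. Suppose that $R\ge R_0$, that $\ln R\le s_j\le R^\eta$ for $j=1,2$, and that an integer $Q$ satisfies $|Q-Rq|\le\frac12-R^{-\eta}$. Then every ground state is exactly $\mathcal C_{2|Q|}$-invariant. After a rotation and a phase change,*

$$
\sup_\phi\big|\Delta(\phi)-\Delta_1e^{iQ\phi}-\Delta_2e^{-iQ\phi}\big|\le R^{-\eta}\min(\Delta_1,\Delta_2).\tag{9}
$$

The phase diagram in this regime is a staircase. The order $M=2|Q|$ is even, by the sum rule (5), and it changes by two when $Rq$ passes a half-integer. If $\Delta_1/\Delta_2>1+R^{-\eta}$, the state is a vortex of winding number $Q$. The theorem also carries over to a sufficiently thin two-dimensional annulus.

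The hypotheses hold at weak Raman coupling. Take $\kappa,\mu>0$ and a small $\delta\neq0$, and let channel 1 be the lower branch. At $\tilde\Omega=0$ one has $\lambda_3=\lambda_4=0$, and mirror symmetry gives $\lambda_1=\lambda_2$ and $\Delta_1=\Delta_2$. Expanding about $\delta=0$, with $b=(\kappa^4+2\kappa^2\mu+\tilde\Omega^2)^{1/2}$, gives

$$
q=\frac{\kappa\delta}b+O(\delta^3),\qquad \lambda_{1,2}\big|_{\delta=0}=\frac{\kappa}{2\pi b}\sqrt{1-\frac{\tilde\Omega^2}{(b\pm\kappa^2)^2}} .
$$

Since $\lambda_1-\lambda_2$ is analytic in $(\delta,\tilde\Omega^2)$, it is a positive multiple of $\tilde\Omega^2$ for small $\delta$ and $\tilde\Omega$. Taking $G\to0$ with $\tilde\Omega^2=O(G)$ therefore realizes any ratio $\Delta_1/\Delta_2\ge1$. The radius can then be chosen so that $s_j\sim R^{\eta/2}$, and the number of pairs diverges.

*Experimental detection.* – The two regimes have different signatures in the pair field. In Eq. (3) the modulation of $|\Delta|$ nearly disappears on the intensity maximum and reaches full contrast on the necklaces. In Eq. (9) the contrast is $\Delta_2/\Delta_1$ and is set by the Raman coupling, while the number of maxima is set by the detuning. The atomic density is exactly $\mathcal C_M$-invariant in both cases, although we do not bound its contrast from below.

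*Conclusion.* – Exotic vortices of every order are global minima of the BdG energy, and with many pairs they obey an explicit selection rule. These results concern zero-temperature mean-field theory in the pairing channel, with a finite cutoff. They hold at weak coupling, with thresholds that we have not evaluated, so they do not certify the particular parameter values simulated in Ref. [2]. Quantum fluctuations and the narrow windows around half-integer $Rq$ remain open.

---

# Supplemental Material

Let $n_a^0$ equal $1$ if $\xi_a<0$ and $0$ otherwise. Put

$$
x_a=|\gamma_{aa}-n_a^0|,\qquad K=\sum_a|\xi_a|x_a .
$$

Relative to the Fermi sea the energy is $K-G\|p\|^2$, so every ground state has $K\le G\|p\|^2$. The constraint $0\le\Gamma\le1$ gives

$$
\sum_b|\alpha_{ab}|^2\le\gamma_{aa}(1-\gamma_{aa})\le x_a,\qquad |\alpha_{ab}|^2\le x_ax_b\ \text{ if }n_a^0\ne n_b^0 .\tag{S1}
$$

## A. The single-particle spectrum

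We construct the crossing used in Theorem 1. Choose units with $R=1$, so that $\nu^2=-4\ell\chi I(1)$. For a large parameter $\Lambda$, take

$$
\nu\asymp\Lambda^2,\qquad\delta=2\Lambda d,\qquad\Omega I(1)=\Lambda\tau ,
$$

with $d$ and $\tau>0$ of order one. Put $m=\Lambda k$ and $r=1+y/\Lambda$. After subtracting $\chi I(1)$ and removing the factor $r^{-1/2}$ from the wave function, $\Lambda^{-2}H_0$ becomes

$$
\frac{k^2-\partial_y^2+(\nu/\Lambda^2)^2y^2}2+\frac{(d+\ell k)\sigma_z+\tau\sigma_x+(\text{odd polynomial in }y)}{\Lambda}+O(\Lambda^{-2}).
$$

The light-shift well has a single nondegenerate minimum. The harmonic approximation [9] therefore applies: the low eigenvalues correspond one-to-one to oscillator levels and are given by perturbation theory. The odd polynomial does not contribute at first order. Hence, uniformly for bounded $n$ and $k$,

$$
E_{n,\pm}(m)=\text{const}+\frac{m^2}2+n\nu\pm\Lambda\sqrt{\tau^2+(d+\ell k)^2}+O(1).\tag{S2}
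$$

The eigenfunctions approach the $n$th oscillator function times the corresponding spinor, uniformly for bounded $y$. For $|m|>\ell$ every eigenvalue increases with $|m|$, so larger $|m|$ will play no role.

**Lemma 1.** *Let $Q_1,Q_2$ be as in Theorem 1. There are parameters at which exactly four levels $a_1,\bar a_1,a_2,\bar a_2$ have $\xi=0$, with these properties.*

*(a) $m_{a_j}+m_{\bar a_j}=Q_j$, and the six pair sums of angular momenta are distinct.*

*(b) Put $U_{ab}=\|P_{ab}\|^2$ and $U_j=U_{a_j\bar a_j}$. The other four pairs have $U_{ab}<(U_1+U_2)/2$.*

*(c) Up to signs and a common factor, $P_{a_1\bar a_1}$ and $P_{a_2\bar a_2}$ are as close as desired, for $|\rho|\le2$, to $e^{-\rho^2}e^{iQ_1\phi}$ and $2\rho^2e^{-\rho^2}e^{iQ_2\phi}$.*

*Proof.* Fix a small $\tau_0>0$ and define

$$
k_j=2\Big(\frac1{Q_j^2}+\frac{\tau_0^2}{Q_j^2-4\ell^2}\Big)^{1/2},\qquad b_j^\pm=-\frac{2\ell}{Q_j}\mp\frac{k_jQ_j}2 .
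$$

Then $k_1>k_2>0$ and $(b_j^\pm)^2=\tau_0^2+(1\pm\ell k_j)^2$. Extend $b_j^\pm$ to nearby $(d,\tau)$ as $[\tau^2+(d\pm\ell k_j)^2]^{1/2}$, keeping its sign.

Choose integers $m_j=\Lambda k_j+O(1)$. Let $a_j$ and $\bar a_j$ be the levels of radial band $n=j-1$ at $m=m_j$ and $m=Q_j-m_j$, on the branches given by the signs of $b_j^+$ and $b_j^-$. Write $\nu=(m_1^2-m_2^2)/2+\Lambda\nu'$.

By Eq. (S2), the three conditions for equal energies, divided by $\Lambda$, converge locally uniformly to

$$
b_j^--b_j^+=k_jQ_j\quad(j=1,2),\qquad\nu'=b_1^+-b_2^+ .
$$

These have a solution with $(d,\tau)=(1,\tau_0)$. Near it, the first two equations have nonzero $d$-derivative and describe the conics

$$
\frac{d^2}{Q_j^2}+\frac{\tau^2}{Q_j^2-4\ell^2}=\frac{k_j^2}4 .
$$

The conics cross transversally because $Q_1^2\ne Q_2^2$, so the solution is nondegenerate. By Brouwer degree the exact equations have solutions converging to it as $\Lambda\to\infty$. Set $\mu$ equal to the common energy.

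It remains to keep all other levels away from $\mu$. In band $n=j-1$, the other branch of Eq. (S2) crosses $\mu$ at

$$
m=m_j+2b_j^+/k_j+o(1)\quad\text{and}\quad m=-m_j+Q_j-2b_j^-/k_j+o(1).
$$

Modulo integers these equal $\mp4\ell/(Q_jk_j)+o(1)$. For small $\tau_0>0$, the number $4\ell/(|Q_j|k_j)$ is close to $2\ell$ but different from it. These crossings therefore stay away from the integers.

A band $n\ge2$ reaches $\mu$ only if $k_{(n)}^2\equiv nk_2^2-(n-1)k_1^2\ge0$, which holds for finitely many $n$. The ratio $k_1^2/k_2^2$ is a nonconstant Möbius function of $\tau_0^2$. Excluding countably many $\tau_0$, we may assume that no $k_{(n)}$ vanishes and that $nk_2/k_{(n)}$ is irrational whenever it is real.

Raising $m_2$ by a bounded integer $i$ moves the crossings of band $n$ by $\pm i\,nk_2/k_{(n)}+o(1)$. Multiples of an irrational number equidistribute modulo one, uniformly in the starting point. Hence some $i$, in a range independent of $\Lambda$, puts all these crossings at a fixed distance from the integers. At every crossing the slope is of order $\Lambda$, which exceeds the $O(1)$ error in Eq. (S2). Thus exactly four levels lie at $\mu$.

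The other four pair sums are $\pm\Lambda(k_1\pm k_2)+O(1)$, which proves (a).

As $\tau_0\to0$, the spinors of $a_j$ and $\bar a_j$ become opposite eigenvectors of $\sigma_z$. This proves (c).

For the first two oscillator functions, $\int f_0^4:\int f_1^4:\int f_0^2f_1^2=1:\frac34:\frac12$. For small $\tau_0$ and large $\Lambda$, the ratio $(U_1+U_2)/2U_1$ is therefore close to $7/8$. The other ratios $U_{ab}/U_1$ are at most about $1/2$. This proves (b). ∎

## B. The Bogoliubov–de Gennes equation and exact symmetry

For a function $f$ put $f_{ab}=\int\overline{P_{ab}}f$. A ground state minimizes the linearized energy $\frac12\mathrm{Tr}\,H\Gamma$, where

$$
H=\begin{pmatrix}\xi&(\Delta_{ab})\\(\Delta_{ab})^\dagger&-\xi\end{pmatrix}.
$$

If $H$ is invertible, $\Gamma$ is its negative spectral projection.

Let $\mathcal U$ be the rotation through $2\pi/M$, combined with the phase change that leaves $e^{iQ_1\phi}$ fixed. It also leaves $e^{iQ_2\phi}$ fixed. Hence $f=\mathcal U\Delta-\Delta$ has *no angular harmonic $Q_1$ or $Q_2$*. Let $F=\mathcal UH\mathcal U^\dagger-H$, the off-diagonal matrix built from $f_{ab}$.

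**Lemma 2.** *Let $H_*$ be an invertible, $\mathcal U$-invariant Hermitian matrix with eigenvalues $\epsilon_\mu$. Suppose that*

$$
\varepsilon\equiv\big\||H_*|^{-1/2}(H-H_*)|H_*|^{-1/2}\big\|\le\tfrac12 .
$$

*Then, with matrix elements in the eigenbasis of $H_*$,*

$$
\frac{\|f\|^2}G\le B_*(F)+\varepsilon\,\mathrm{Tr}\big(F^2|H_*|^{-1}\big),\qquad B_*(F)=\frac14\sum_{\epsilon_\mu\epsilon_{\mu'}<0}\frac{|F_{\mu\mu'}|^2}{|\epsilon_\mu|+|\epsilon_{\mu'}|}.\tag{S3}
$$

*If $f=0$, the ground state is $\mathcal C_M$-invariant.*

*Proof.* The hypothesis makes $H$ invertible. Let $\mathsf R,\mathsf R',\mathsf R_*$ be the resolvents of $H$, $\mathcal UH\mathcal U^\dagger$ and $H_*$ at $i\omega$. Then

$$
\mathcal U\Gamma\mathcal U^\dagger-\Gamma=\frac1{2\pi}\int\mathsf R'F\mathsf R\,d\omega .
$$

Taking the trace against $F$ and using $\Delta=-Gp$ gives

$$
\frac{\|f\|^2}G=-\frac1{8\pi}\int\mathrm{Tr}(F\mathsf R'F\mathsf R)\,d\omega .
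$$

With both resolvents replaced by $\mathsf R_*$, the right side equals $B_*(F)$.

Put $Y=(H_*^2+\omega^2)^{1/2}$. The matrix $Y^{1/2}\mathsf R_*Y^{1/2}$ is unitary. By the Neumann series, the corresponding matrices for $\mathsf R$ and $\mathsf R'$ differ from it by at most $2\varepsilon$ in norm. The replacement therefore changes the integrand by at most

$$
6\varepsilon\|Y^{-1/2}FY^{-1/2}\|_{\rm HS}^2\le6\varepsilon\,\mathrm{Tr}(F^2Y^{-2}).
$$

Since $\int Y^{-2}d\omega=\pi|H_*|^{-1}$, Eq. (S3) follows. If $f=0$, then $H$ is invariant, and so is its spectral projection $\Gamma$. ∎

## C. Proof of Theorem 1

Fix a crossing from Lemma 1, and any cutoff $E_c>0$ that is not a level. Let $Z$ be the set of the four crossing levels. Consider the open set where $0<G<G_0$ and $(\chi,\Omega,\delta,\mu)$ lies within $G^2$ of the crossing. There $\xi_a=O(G^2)$ on $Z$, while $|\xi_a|\ge c>0$ elsewhere. The estimates below are uniform over ground states as $G\to0$.

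Since $K\le G\|p\|^2=O(G)$, Eq. (S1) gives $\alpha_{ab}=O(\sqrt G)$ unless $a,b\in Z$. Compare with the state that has $\gamma_{aa}=\frac12$ on $Z$, $\alpha_{a_j\bar a_j}=\frac12$, and the Fermi sea elsewhere. By Lemma 1(a) the six pair functions on $Z$ are orthogonal, so

$$
\sum_{a<b\in Z}U_{ab}|\alpha_{ab}|^2\ge\frac{U_1+U_2}4-o(1).
$$

Put $u_{a_j}=u_{\bar a_j}=U_j/2$. By Eq. (S1),

$$
\sum_{a<b\in Z}(u_a+u_b)|\alpha_{ab}|^2\le\frac14\sum_{a\in Z}u_a=\frac{U_1+U_2}4 .
$$

We have $U_{ab}=u_a+u_b$ for the two matched pairs, and $U_{ab}<u_a+u_b$ for the other four. The last four amplitudes therefore tend to zero, and $|\alpha_{a_j\bar a_j}|\to\frac12$. Hence

$$
\frac\Delta G=\frac12\sum_je^{i\vartheta_j}P_{a_j\bar a_j}+o(1).
$$

A rotation and a phase change adjust both $\vartheta_j$ at will. Lemma 1(c) now gives part (ii).

Define $H_*$ to be the normal-state matrix outside $Z$. On $Z$, keep only the matched pairing entries, with values $e^{i\vartheta_j}GU_j/2$. Then $|H_*|$ is diagonal, with entries $E_a=Gu_a$ on $Z$ and $E_a=|\xi_a|$ elsewhere.

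The entries of $H-H_*$ are $o(G)$ on $Z\times Z$ and $O(G)$ elsewhere. Thus $\varepsilon=o(1)$, and the last term in Eq. (S3) is $o(1)\|f\|^2/G$.

The matched entries of $f$ vanish, because $f$ lacks the harmonics $Q_1,Q_2$. Bessel's inequality for the other four pairs gives

$$
B_*(F)\le\frac12\sum_{a,b}\frac{|f_{ab}|^2}{E_a+E_b}\le\Big(\max_{\rm unmatched}\frac{U_{ab}}{u_a+u_b}+O(G)\Big)\frac{\|f\|^2}G .
$$

The maximum is less than one, so Lemma 2 forces $f=0$ for small $G_0$.

Finally, for small $\epsilon$, Eq. (3) shows that $|\Delta|^2$ has a nonzero $M$th harmonic at $\rho=1$. This excludes any larger rotational symmetry and proves part (i). ∎

## D. Proof of Theorem 2

We first fix a small $\theta\in(0,\frac14)$, depending on $\mathcal K$, and then $\eta\ll\theta$. Constants $c,C$ are independent of $R$. We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le CR^{N\eta}B$ for an absolute constant $N$. Fourier coefficients are written $p=\sum_Jp_Je^{iJ\phi}$.

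The hypothesis on $s_j$ gives

$$
G\asymp\frac1{\ln R},\qquad G\lambda_j\ln R\le\frac1{1-\eta}+O(G).\tag{S4}
$$

We use three elementary facts.

- At most $C(1+Ru)$ levels have $|\xi_a|\le u$.
- Two levels near the same Fermi point have $|S_{ab}|\le C|k_a-k_b|$.
- For some $c_0>0$, the number $0$ and the four other sums of two distinct Fermi momenta lie more than $2c_0$ from $\pm q$.

### 1. A priori bound

Split $p=p^s+p^o$ according to whether $n_a^0=n_b^0$. Put $\beta=R^{2\eta-1}$. The Cauchy–Schwarz inequality and Eq. (S1) give

$$
\|p^s\|^2\le\Big[\max_J\frac1{2L}\sum_{\substack{m_a+m_b=J\\ n_a^0=n_b^0}}\frac{S_{ab}^2}{|\xi_a|+|\xi_b|+2\beta}\Big]\Big(K+\beta\sum_ax_a\Big).
$$

Only counter-propagating Fermi points produce a logarithm in this sum. By Eq. (6), the bracket is at most $\max_j\lambda_j\ln(1/\beta)+C$. By Eq. (S4), $G$ times this is at most $1-\eta+O(G)$.

Let $\varrho(\phi)$ be the density of particles above the Fermi energy plus that of holes below it. The Cauchy–Schwarz inequality gives $|p^o|\le\varrho/2$.

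We bound $\varrho$ by Rumin's argument [10]. Let $\varrho_u$ be the same density projected onto levels with $|\xi|>u$. The Pauli principle and the level count give $\sqrt\varrho\le\sqrt{\varrho_u}+C\sqrt{u+1/R}$. Therefore

$$
K=\int_0^\infty du\int\varrho_u\ge c\int\varrho^2-\frac CR,\qquad\text{so}\qquad\|p^o\|^2\le C\Big(K+\frac1R\Big).
$$

For large $R$, a ground state thus satisfies $K\le(1-\eta/2)(K+\beta\sum_ax_a+1/R)$. The level count also gives $\sum_ax_a\le C(1+\sqrt{RK})$. It follows that

$$
K\lesssim R^{-1},\qquad\sum_ax_a\le CR^{2\eta},\qquad\|p\|^2\lesssim R^{-1}.\tag{S5}
$$

### 2. Winding sectors

A *sector* is a pair of integers $(Q_1,Q_2)$ for which $z_j=Q_j-Rq_j$ satisfies $|z_j|\le R^{3\eta}$. Define shifted Fermi points

$$
y_j^\pm=Rk_j^\pm+z_jv_j^\mp/v_j,\qquad y_j^++y_j^-=Q_j .
$$

Near $k_j^\pm$ put $t_a=\pm(m_a-y_j^\pm)$. The *window* $W_j^\pm$ consists of the levels on that branch with $|t_a|\le R^\theta$. Each $a\in W_j^+$ has a partner $\bar a\in W_j^-$ with the same $t$ and with $m_a+m_{\bar a}=Q_j$.

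In the windows set

$$
\tilde\xi_a=\frac{v_j^\pm t_a}R,\qquad E_a=\frac{v_j^\pm e_j(t_a)}R,\qquad e_j(t)=\sqrt{t^2+s_j^2}.
$$

Outside them set $\tilde\xi_a=\xi_a$ and $E_a=|\xi_a|$. Define $n_a=(1-\tilde\xi_a/E_a)/2$, which equals $n_a^0$ outside the windows. With $D_j=v_j^+v_j^-/v_j$,

$$
\xi_a=\tilde\xi_a\pm D_jz_j/R+O(R^{2\theta-2})\qquad(a\in W_j^\pm).\tag{S6}
$$

Let $\zeta_j^\pm$ be the half-integer that separates filled from empty levels near $Rk_j^\pm$. Define

$$
X_j=\zeta_j^++\zeta_j^-+\sum_{W_j^+}(\gamma_{aa}-n_a^0)-\sum_{W_j^-}(\gamma_{aa}-n_a^0).
$$

If partners are equally occupied, then $X_j=Q_j$. Under Eq. (S5) the levels outside the windows carry $\sum x_a\lesssim R^{-\theta}$, and so do those near the window edges. Hence $X_j$ depends on the sector only through $\tilde O(R^{-\theta})$.

We *drop* two kinds of pairs: those with both levels in one window, and those with both levels outside the windows and $n_a^0\ne n_b^0$. All other pairs are *kept*, and $p'$ denotes their contribution to $p$.

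For the first kind, $|S_{ab}|\le CR^{\theta-1}$. For the second, Eq. (S1) and the Young and Hölder inequalities give

$$
\sum_J\Big(\sum_{m_a+m_b=J}\sqrt{x_ax_b}\Big)^2\le C\Big(\sum_{\rm out}x_a^{2/3}\Big)^3\le CK^2\sum_{\rm out}\xi_a^{-2}\lesssim R^{-\theta}.
$$

Therefore

$$
\|p-p'\|^2\lesssim R^{-1-\theta}.\tag{S7}
$$

### 3. Pair susceptibilities

Define

$$
\Pi_J=\frac1{2L}\sum_{\substack{{\rm kept}\\ m_a+m_b=J}}\frac{S_{ab}^2}{E_a+E_b}.
$$

We claim that

$$
\begin{aligned}
&G^{-1}-\Pi_{Q_j}=\tilde O(R^{-\theta}),\\
&G^{-1}-\Pi_J\gtrsim1&&\text{if }J\ne Q_1,Q_2,\\
&G\Pi_J\le1-c&&\text{if }|J-Q_1|,|J-Q_2|>R^{\theta/2}.
\end{aligned}\tag{S8}
$$

Let $J=Q_j+n$ with $|n|\le R^{\theta/2}$. Outside the windows the summand is built from Lipschitz energies, monotone spinor angles and step functions. Its total variation is $O(R^{1-\theta})$. Comparing it with the integral (7) gives

$$
\Pi_J=\frac{\lambda_j}2\sum_{|t|\le R^\theta}\frac{v_j}{v_j^+e_j(t)+v_j^-e_j(t-n)}+\lambda_j\ln(A_jR^{1-\theta})+\tilde O\big((1+|n|)R^{-\theta}\big).
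$$

Poisson summation gives

$$
\sum_{|t|\le R^\theta}\frac1{e_j(t)}=2\ln\frac{2R^\theta}{s_j}+\tilde O(R^{-\theta})+O(e^{-\pi s_j}).
$$

Since $s_j\ge\ln R$, the first claim follows from Eq. (8).

For $n\ne0$ use, with $\sigma=v_j^+/v_j$, the identity

$$
\frac1{\sigma A+(1-\sigma)B}=\frac\sigma A+\frac{1-\sigma}B-\frac{\sigma(1-\sigma)(A-B)^2}{AB\,[\sigma A+(1-\sigma)B]}.
$$

The first two terms reproduce the sum for $n=0$, up to $\tilde O(R^{-\theta/2})$. To bound the last term, choose $t$ so that $\min(t,t-n)\in[s_j,s_j+1]$. At that $t$ it is at least $c/s_j^3$. Hence $G^{-1}-\Pi_J\gtrsim1$.

For $R^{\theta/2}<|n|\le c_0R$, one has $\Pi_J\le\lambda_j\ln(R/|n|)+C$.

For all remaining $J$, one has $\Pi_J\le(\lambda_3+\lambda_4+C'\theta)\ln R+C$, with $C'$ independent of $\theta$. The term $C'\theta\ln R$ comes from co-propagating pairs with a level in a window.

In these last two cases, Eqs. (6) and (S4) give $G\Pi_J\le1-c$. This proves Eq. (S8).

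### 4. Energy identity

Write $E$ and $n$ for the diagonal matrices with entries $E_a$ and $n_a$. Completing the square gives

$$
\mathrm{Tr}\,\tilde\xi\gamma=-\mathrm{Tr}\,En^2+\mathrm{Tr}\,E(\gamma-n)^2+\mathrm{Tr}\,E(\gamma-\gamma^2-\alpha\alpha^\dagger)+\sum_{a,b}\frac{E_a+E_b}2|\alpha_{ab}|^2 .\tag{S9}
$$

The last three terms are nonnegative.

Put $\Delta'=-Gp'$. Define $\alpha^\circ_{ab}=-S_{ab}\Delta'_{m_a+m_b}/(E_a+E_b)$ on kept pairs, and $\alpha_{ab}^\circ=0$ otherwise. Then

$$
\sum_{a,b}\frac{E_a+E_b}2|\alpha_{ab}|^2-G\|p'\|^2=\sum_{a,b}\frac{E_a+E_b}2|\alpha_{ab}-\alpha^\circ_{ab}|^2+L\sum_J(G^{-1}-\Pi_J)|\Delta'_J|^2 .\tag{S10}
$$

If any other function is used in place of $\Delta'$, Eq. (S10) holds with $\le$.

Next we evaluate the constant terms. Let $\psi(t)=-(e_j(t)-t)^2/4e_j(t)$ and

$$
\Phi(y)=\sum_{m\in\mathbb Z+1/2}\big[\psi(m-y)-(m-y)\mathbf 1_{m<0}\big].
$$

The window $W_j^\pm$ contributes $v_j^\pm\Phi(y_j^\pm-\zeta_j^\pm)/R+\tilde O(R^{-1-2\theta})$ to $-\sum_a(E_an_a^2+\tilde\xi_an_a^0)$. Levels outside the windows contribute zero.

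The function $\Phi$ is even, since $\psi(-t)=\psi(t)-t$. Poisson summation gives $\Phi''=\int\psi''+O(e^{-\pi s_j})=-1+O(R^{-\pi})$. Moreover, direct expansion gives

$$
-\frac12\sum_\pm v_j^\pm(y_j^\pm-\zeta_j^\pm)^2+D_jz_j(Q_j-\zeta_j^+-\zeta_j^-)=\frac{D_jz_j^2}2+\text{const},
$$

where the constant does not depend on the sector.

Combining these facts with Eqs. (S6)–(S10), every state obeying Eq. (S5) satisfies, in every sector,

$$
\mathcal E=\mathcal E_*+\frac1R\sum_jD_j\Big[\frac{z_j^2}2+z_j(X_j-Q_j)\Big]+\mathcal R+\tilde O(R^{-1-\theta/2}).\tag{S11}
$$

Here $\mathcal E_*$ depends on neither the state nor the sector. The remainder is a sum of four nonnegative terms:

$$
\begin{aligned}
\mathcal R={}&\mathrm{Tr}\,E(\gamma-n)^2+\mathrm{Tr}\,E(\gamma-\gamma^2-\alpha\alpha^\dagger)\\
&+\sum_{a,b}\frac{E_a+E_b}2|\alpha_{ab}-\alpha^\circ_{ab}|^2+L\sum_{J\ne Q_1,Q_2}(G^{-1}-\Pi_J)|\Delta'_J|^2 .
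\end{aligned}
$$

### 5. Trial state

Use the sector $(Q,-Q)$, and compute $\alpha^\circ$ from $\Delta^{\rm ref}=\Delta_1e^{iQ\phi}+\Delta_2e^{-iQ\phi}$.

On each partner pair take the pure BCS state with occupations $n_a$ and $|\alpha_{a\bar a}|=s_j/2e_j(t_a)$, with the phase of $\alpha^\circ_{a\bar a}$. By Eq. (8), it agrees with $\alpha^\circ$ up to a relative error $O(R^{\theta-1})$.

Outside the windows treat the empty and the filled levels separately. Take

$$
\alpha=\alpha^\circ,\qquad\gamma=\tfrac12\big(1\mp\sqrt{1-4\alpha\alpha^\dagger}\big),
$$

with the upper sign for empty levels. There $\|\alpha\|\lesssim R^{-\theta}$, so this defines a pure state.

The trial state obeys Eq. (S5) and has $X_j=Q_j$. The second and fourth terms of $\mathcal R$ vanish. The first is at most $C\|\alpha_{\rm out}\|^2\,\mathrm{Tr}\,E\alpha\alpha^\dagger\lesssim R^{-1-2\theta}$. The third is $\tilde O(R^{\theta-2})$, and comes mainly from the omitted pairs with exactly one level in a window. Thus

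$$
\min\mathcal E\le\mathcal E_*+\frac{(D_1+D_2)(Q-Rq)^2}{2R}+\tilde O(R^{-1-\theta/2}).\tag{S12}
$$

### 6. Selection of the sector and amplitudes

Take a ground state, and choose $Q_j$ to be an integer nearest to $X_j$. Equation (S5) ensures that this is a sector. Equations (S11) and (S12) then give $|z_j|\le C$.

We show that $X_j$ is almost an integer, in the spirit of the index of a pair of projections [11]. Let $\Gamma_j$ be the compression of $\Gamma$ to the particles in $W_j^+$ and the holes in $W_j^-$. Its trace equals $X_j$ modulo one. Each of its eigenvalues $x$ lies within $2x(1-x)$ of $\{0,1\}$. Hence

$$
\mathrm{dist}(X_j,\mathbb Z)\le2\,\mathrm{Tr}(\Gamma_j-\Gamma_j^2).
$$

This trace is the sum, over $a\in W_j^\pm$, of

$$
(\gamma-\gamma^2-\alpha\alpha^\dagger)_{aa}+\sum_{b\notin W_j^\pm}|\gamma_{ab}|^2+\sum_{b\notin W_j^\mp}|\alpha_{ab}|^2 .
$$

In the windows $E_a\ge c\ln R/R$. The first two contributions are therefore at most $CR\mathcal R/\ln R$. The third splits into three cases.

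- Levels $b$ outside the windows give $\tilde O(R^{-\theta})$, by Eq. (S1).
- Levels $b$ in the same window have $\alpha^\circ_{ab}=0$, so the third term of $\mathcal R$ controls them.
- Levels $b$ in the other channel have $G\Pi_{m_a+m_b}\le1-c$, so the last two terms of $\mathcal R$ control them.

Thus

$$
|X_j-Q_j|\le\frac{CR\,\mathcal R}{\ln R}+\tilde O(R^{-\theta}).
$$

Substituting in Eq. (S11) and comparing with Eq. (S12) gives

$$
\frac1R\sum_jD_j\big[z_j^2-(Q-Rq)^2\big]+\mathcal R\le\tilde O(R^{-1-\theta/2}).
$$

Each bracket is nonnegative. It is at least $2R^{-\eta}$ unless $Q_j$ is the integer nearest to $Rq_j$. Therefore

$$
(Q_1,Q_2)=(Q,-Q),\qquad\mathcal R\lesssim R^{-1-\theta/2}.
$$

The fourth term of $\mathcal R$ now gives $\sum_{J\ne\pm Q}|\Delta'_J|^2\lesssim R^{-2-\theta/2}$.

To find the two main amplitudes, pick $a\in W_j^+$ with $|t_a|\le1$. The first two terms of $\mathcal R$ give

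$$
\sum_b|\alpha_{ab}|^2=n_a(1-n_a)+\tilde O(R^{-\theta/4}).
$$

The last two terms and Eq. (S1) show that the levels $b\ne\bar a$ contribute $\tilde O(R^{-\theta/2})$. They also show that $\alpha_{a\bar a}=\alpha^\circ_{a\bar a}+\tilde O(R^{-\theta/4})$. Hence $|\Delta'_{Q_j}|=\Delta_j+\tilde O(R^{-1-\theta/4})$.

Using Eq. (S7), and applying a rotation and a phase change, we obtain

$$
\sum_J|\Delta_J-\Delta^{\rm ref}_J|^2\lesssim R^{-2-\theta/2}.\tag{S13}
$$

### 7. Exact symmetry

Let $\tilde H$ be the BdG matrix with energies $\tilde\xi_a$ and with pairing only between partners. Its pairing entries have modulus $v_js_j/2R$ and the signs given by $\Delta^{\rm ref}$. Let $H_*$ be $\tilde H$ with the shifts $\pm D_jz_j/R$ of Eq. (S6) added.

The $2\times2$ blocks of $\tilde H$ have eigenvalues $[(v_j^+-v_j^-)t\pm v_je_j(t)]/2R$, up to an overall sign. The shifts are $O(1/R)$ and $s_j\ge\ln R$. Hence $|H_*|\ge c\,(E\oplus E)$.

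We estimate $\varepsilon$ in Lemma 2 by the Hilbert–Schmidt norm, using

$$
\sum_aE_a^{-2}\lesssim R^2,\qquad\sum_{\rm out}E_a^{-2}\lesssim R^{2-\theta}.
$$

The difference $\Delta-\Delta^{\rm ref}$ contributes $\tilde O(R^{-\theta/2})$ to $\varepsilon^2$, by Eq. (S13). So do the entries of $\Delta^{\rm ref}$ with a level outside the windows. The remaining entries and the error in Eq. (S6) are smaller.

Also $\sum_aE_a^{-1}\le CR\ln R$. The last term in Eq. (S3) is therefore $\tilde O(R^{-\theta/4})\|f\|^2$.

To bound $B_*$, first consider $\tilde H$ and any set of pairing entries $f_{ab}$. Add $xF$ to $\tilde H$, with $x$ real, and let $\tilde\Delta_{ab}$ be the pairing entries of $\tilde H$. By Eq. (S9),

$$
\min_\Gamma\tfrac12\mathrm{Tr}(\tilde H+xF)\Gamma\ge\text{const}-\frac12\sum_{a,b}\frac{|\tilde\Delta_{ab}+xf_{ab}|^2}{E_a+E_b}.
$$

The BCS state attains equality at $x=0$. The $x^2$ coefficient of the left side is $-\tilde B(F)$, where $\tilde B$ is the form in Eq. (S3) for $\tilde H$. Comparing coefficients gives

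$$
\tilde B(F)\le\frac12\sum_{a,b}\frac{|f_{ab}|^2}{E_a+E_b}.\tag{S14}
$$

The following classes of entries connect different pairs of invariant subspaces of $H_*$, so their contributions to $B_*$ add.

- **Both levels outside the windows.** Only pairs with $n_a^0=n_b^0$ contribute, and they give exactly the terms in Eq. (S14).
- **One level in each of $W_j^+$ and $W_j^-$.** The shift is a multiple of the identity on the relevant subspace and cancels from the denominators.
- **Exactly one level in a window.** The shift changes the bound (S14) by a factor $1+O(R^{-\theta})$.
- **Windows of different channels.** The factor is $1+O(1/\ln R)$, and here $G\Pi_J\le1-c$.
- **Both levels in one window.** The contribution is $\tilde O(R^{2\theta-2})\|f\|^2$.

Since $f_{\pm Q}=0$, Eq. (S8) yields $\|f\|^2/G-B_*(F)\gtrsim\|f\|^2$. Lemma 2 forces $f=0$, so the state is exactly $\mathcal C_{2|Q|}$-invariant.

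It follows that $\Delta$ contains only odd multiples of $Q$ as harmonics. The cutoff restricts these to $|J|\le CR$, and $|Q|\ge cR$, so their number is bounded. Equation (S13) therefore gives

$$
\sup_\phi|\Delta-\Delta^{\rm ref}|\lesssim R^{-1-\theta/4}.
$$

Since $\Delta_j\ge c/R$, this proves Eq. (9) for small $\eta$. ∎

### 8. Passage to a thin annulus

Fix ring parameters as in Theorem 2, with $\tilde\Omega>0$, integer $\ell$, and no level exactly at the cutoff. In Eq. (1) let $\chi\to-\infty$ with $\Omega I(R)=\tilde\Omega$. Shift $\mu$ by the radial zero-point energy and the constant terms, and hold $G\int f_0^4\,dr$ equal to the ring coupling.

Only the lowest radial band remains below the cutoff. The finitely many numbers $\xi_a$ and $G\langle P_{ab},P_{cd}\rangle$ converge to their ring values. By compactness, the ground states approach the set of ring ground states.

The strict inequality of Step 7 says that the largest eigenvalue of a finite matrix is less than one. That matrix depends continuously on these numbers and on $\Gamma$, so the inequality persists. For large $-\chi$, the two-dimensional ground states are therefore exactly $\mathcal C_{2|Q|}$-invariant. On the circle $r=R$ they obey Eq. (9) up to an arbitrarily small additional error.
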